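# Fixed Point Indices and Periodic Orbits in Homoclinic Tangles of Surface Homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an orientation-preserving surface homeomorphism. Hirsch showed that the $n$-periodic orbits inside a 2-cell bounded by a simple homoclinic loop at a saddle have total index 1 or 2. We compute the index of the periodic orbits following any itinerary that starts in a 2-cell of a homoclinic or heteroclinic tangle. The stable and unstable arcs may meet infinitely often, and the periodic points from which they issue need not be saddles. As an application, Hirsch's formula either holds itinerary by itinerary, or else there is chaos with explicit bounds. For example, if $N$ iterates of the unstable arc separate a saddle from the fixed points in its homoclinic cell, then the cell contains orbits of every least period $n\ge 2N-2$, and its closure carries entropy at least $(\log 2)/(N-1)$.

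## 1. Introduction

Since Poincaré, homoclinic points have been the standard evidence for complicated dynamics. Smale [15] showed that a transverse one produces a horseshoe for some iterate. On surfaces a topological crossing is enough; see Burns & Weiss [4] and, for homeomorphisms, Abbondandolo & Majer [1, Appendix B]. To decide which periods occur, and where the orbits lie, one must look at the global position of the stable and unstable curves.

Such global studies were made by Easton [8], Rom-Kedar [14], Handel [10] and, most completely, Collins [5, 6]. Collins works with a *trellis*, a portion of the tangle having finitely many intersection points. His relative Lefschetz theorem finds periodic orbits that visit the closures of prescribed regions. His algorithm converts a trellis into a graph map, whose entropy is the optimal lower bound for that trellis type. The input is the full combinatorics of the trellis.

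Hirsch [12] needs far less information, but treats only one configuration. Suppose a stable arc $J_s$ and an unstable arc $J_u$ at a direct saddle $p$ form a Jordan curve bounding an open 2-cell $V$. He proves that for every $n$, the $n$-periodic orbits contained in $V$ form a block of index $\rho$ for $f^n$. Here $\rho=1$ or $2$ according as $V$ fills one or three quadrants at $p$. This identity can be satisfied by fixed points alone, so by itself it gives no higher period.

We extend Hirsch's theorem to loops that are not simple, to heteroclinic tangles, to degenerate fixed points, and to orbits that move from region to region. The intersections may be infinite in number, and may contain Cantor sets or arcs. For a homoclinic loop on the sphere, the main result (Theorem 2.2) reads as follows.

> *Let $R_0,\dots,R_{n-1},R_n=R_0$ be complementary regions of the loop. Send each stable side $e$ of $R_i$ to the stable side of $R_{i+1}$ that faces $f(e)$, and let $\sigma$ be the composite of these maps. The fixed points of $f^n$ with this itinerary form a block of index*
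> $$1-\#\operatorname{Fix}(\sigma)+\sum_c\rho(c),$$
> *where $c$ runs over the corners at $p$ that have the same itinerary, and $\rho(c)$ is a local integer.*

Hirsch's theorem is the case of one side and one corner. Among the consequences (Theorem 2.6 and Corollary 2.7) is this one, valid on every oriented surface.

> *Let $V$ be a homoclinic cell at a saddle $p$, and let $N\geq 2$. If the component of $V\setminus f^N(J_u)$ at $p$ contains no fixed point, then $V$ contains periodic orbits of every least period $n\ge 2N-2$, and $f$ has entropy at least $(\log 2)/(N-1)$ in $\overline V$.*

Hirsch, citing Collins for the existence of all large periods near a crossing, remarks that estimating them takes detailed knowledge of the tangle. Here the integer $N$ suffices.

For a given finite transverse trellis, the indices can also be extracted from Collins's graph map, and we do not improve his entropy bound for it. What we add is a closed formula needing neither finiteness nor transversality, together with bounds that are uniform over all tangles.

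The proof combines two borrowed devices: cutting along the unstable arcs, from Collins [5], and retracting onto stable arcs, from Hirsch [12]. The form of the answer is modelled on the theory of isolated invariant sets. There the index sequence $1-rq$ is due to Le Calvez & Yoccoz [13], and a formula $1-\#\operatorname{Fix}$ holds for a map on exit components; see [11] and its references. The closures of our regions need not be isolating neighborhoods.

Section 2 states the main theorem and derives the applications. The theorem is proved in Section 3.

## 2. The main theorem and applications

We use Dold's fixed point index for Euclidean neighborhood retracts (ENRs) [7]. A *block* for a map $g$ is a compact, relatively open subset $B\subset\operatorname{Fix}(g)$, possibly empty. Its index is written $\operatorname{Ind}(g,B)$.

**Hypothesis 2.1.** Throughout, $X$ is a connected oriented surface without boundary, $f:X\to X$ is an orientation-preserving homeomorphism, and $P$ is a nonempty finite set with $f(P)=P$.

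**Tangles.** Let each of $S$ and $U$ be a union of disjoint compact arcs, one through each point of $P$. We call $T=(S,U)$ a *tangle* if it satisfies (T1)–(T4).

- **(T1)** $f(S)\subset S$ and $f(U)\supset U$, and all periodic points in $S\cup U$ belong to $P$.
- **(T2)** Each $p\in P$ is the origin of a chart in which $S$ and $U$ are either the two coordinate axes or the two nonnegative half-axes.
- **(T3)** The endpoints of the arcs of $S$ lie in $U$.

Nothing is assumed about $f$ in these charts. By (T1), forward orbits in $S$ and backward orbits in $U$ converge to $P$. The germs of the four or two closed sectors in (T2) are the *corners* at $p$. The map $f$ permutes the corners.

- **(T4)** If a corner at $p$ has period $t$, then $p$ is isolated in $\operatorname{Fix}(f^t)$.

Let $c$ be a corner of period $t$. Doubling $c$ along its boundary turns $f^t|c$ into the germ $h_c$ of a plane homeomorphism at a fixed point $0$. The *weight* of $c$ is
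$$\rho(c)=1-\tfrac12\operatorname{Ind}(h_c,0).$$
Clearly $\rho(f(c))=\rho(c)$. Lemma 3.1 shows that $\rho(c)$ is an integer, and that at a saddle it is Hirsch's number. As in [12], a saddle is a point where the return map is topologically conjugate to a linear saddle.

A *segment* of $T$ is a component of $S\setminus U$; it is an open arc with both ends in $U$. A *region* is a component of $X\setminus(S\cup U)$. A *cell* is a simply connected region with compact closure. A corner *lies in* a region if its interior does.

**Itineraries.** An *itinerary* $\omega$ consists of tangles $T_i=(S_i,U_i)$, regions $R_i$ of $T_i$, and iterates $F_i=f^{k_i}$ with $k_i\ge1$, indexed by $i\in\mathbf Z/m$, such that
$$F_i(S_i)\subset S_{i+1},\qquad F_i(U_i)\supset U_{i+1}.$$
Its *period* is $n=\sum k_i$. These inclusions force all the $T_i$ to have the same corners. The basic case is a *word* $R_0\cdots R_{n-1}$, in which the tangles are equal and every $k_i=1$.

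A point or corner *follows* $\omega$ if it is fixed by $f^n$ and its image under $F_{i-1}\cdots F_0$ lies in $R_i$ for $0\le i<m$. We write $B(\omega)$ for the set of such points and $C(\omega)$ for the set of such corners.

**Sides.** The universal cover $\tilde Y$ of $Y=X\setminus U$ is a plane. The lifts of the segments form a locally finite family of disjoint, properly embedded *lines*. A *lifted region* $\tilde R$ is a component of their complement, and its *sides* are the lines in its frontier.

Each side $e$ bounds a closed half-plane $H_e$ disjoint from $\tilde R$. These half-planes are the components of $\tilde Y\setminus\tilde R$. When $X=S^2$ and $U$ is one arc, $\tilde Y=Y$ and no lifting is needed.

A *lift* $\alpha$ of $\omega$ is a choice of lifted regions $\tilde R_i$ over $R_i$, and of lifts $\tilde F_i:\tilde Y_i\to\tilde Y_{i+1}$ of the $F_i$. If $e$ is a side of $\tilde R_i$, then $\tilde F_i(e)$ lies in a line. Hence there is exactly one side $\sigma_i(e)$ of $\tilde R_{i+1}$ with
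$$\tilde F_i(e)\subset H_{\sigma_i(e)}.$$
The *side map* of $\alpha$ is $\sigma_\alpha=\sigma_{m-1}\circ\dots\circ\sigma_0$.

Let $B(\alpha)\subset B(\omega)$ consist of the points having a lift in $\tilde R_0$ that the $\tilde F_i$ carry through $\tilde R_1,\dots,\tilde R_{m-1}$ and back to itself. Define $C(\alpha)\subset C(\omega)$ in the same way. The $j$-fold repetition of $\alpha$ is written $\alpha^j$; its side map is $\sigma_\alpha^j$.

**Theorem 2.2.** *Let $\alpha$ be a lift of an itinerary $\omega$ of period $n$ whose first region $R_0$ is a cell.*

**(a)** *$B(\omega)$ and $B(\alpha)$ are blocks for $f^n$, the set $\operatorname{Fix}(\sigma_\alpha)$ is finite, and*
$$\operatorname{Ind}(f^n,B(\alpha))=1-\#\operatorname{Fix}(\sigma_\alpha)+\sum_{c\in C(\alpha)}\rho(c).$$

**(b)** *$\sigma_\alpha$ has a finite number $r\ge1$ of periodic orbits, all of the same length $q$. There is an integer $s$, equal to $0$ if $C(\alpha^q)$ is empty, such that for all $j\geq1$*
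$$\operatorname{Ind}(f^{jn},B(\alpha^j))=\begin{cases}1-(r-s)q&\text{if } q\mid j,\\ 1&\text{otherwise.}\end{cases}$$

To pass from lifts to $\omega$, fix $\tilde R_0,\tilde F_0,\dots,\tilde F_{m-2}$ and call the lifts with these data *normalized*. Since $\tilde R_0\to R_0$ is bijective, each point or corner following $\omega$ belongs to exactly one normalized lift. Therefore the *excess* of $\omega$, defined by the first equality below, satisfies
$$\delta(\omega):=\operatorname{Ind}(f^n,B(\omega))-\sum_{c\in C(\omega)}\rho(c)=\sum_{\alpha\ \text{normalized}}\bigl(1-\#\operatorname{Fix}(\sigma_\alpha)\bigr).\tag{1}$$
A term on the right vanishes when $B(\alpha)$ and $C(\alpha)$ are empty. By compactness this covers all but finitely many terms.

We postpone the proof of Theorem 2.2 and turn to its consequences.

### 2.1 Homoclinic cells and Nielsen classes

A *homoclinic loop* is a tangle $(J_s,J_u)$ with $P=\{p\}$ whose two arcs have the same endpoints $p,p'$. Both corners are fixed, because $f$ preserves orientation. So (T4) says only that $p$ is an isolated fixed point.

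Suppose $J_s\cap J_u=\{p,p'\}$ and the loop bounds a closed disk. The interior $V$ of that disk is a *homoclinic cell*, and $\rho(V)$ denotes the weight of its corner. Put $J_s^\circ=J_s\setminus\{p,p'\}$.

**Corollary 2.3.** *Let $V$ be a homoclinic cell and let $\varnothing\neq I\subset\mathbf Z/n$. Then*
$$B_I=\{x\in\operatorname{Fix}(f^n): f^i(x)\in V\iff i\in I\}$$
*is a block for $f^n$. Its intersection with a Nielsen class of $f^n$ has index $\rho(V)$ if $I=\mathbf Z/n$ and the class is that of $p$. In every other case the index is $0$.*

*Proof.* Conjugating by an iterate of $f$, we may assume $0\in I$. Then $B_I$ is a finite disjoint union of sets $B(\alpha)$, for lifts of words beginning with $V$.

The set $V\cup J_s^\circ$ is simply connected and closed in $Y$, so a lift of $V$ has exactly one side. Thus $B(\alpha)$ has index $\rho(V)$ if the corner of $V$ belongs to $C(\alpha)$, and index $0$ otherwise. The first case occurs only for the constant word, and for one normalized lift.

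The points of $B(\alpha)$ lift to fixed points of a single lift of $f^n$, so they lie in one Nielsen class. It is the class of $p$ when that lift also fixes the corner. ∎

Taking $p$ to be a saddle and $I=\mathbf Z/n$, and summing over the classes, gives the main theorem of [12].

### 2.2 Periods and entropy

**Hypothesis 2.4.** In this subsection $(J_s,J_u)$ is a homoclinic loop, $N\ge2$, and we are in one of two settings.

- **(A)** The loop bounds a homoclinic cell $V$. The tangle is $(J_s,f^N(J_u))$, and the *letters* are the components of $V\setminus f^N(J_u)$.
- **(B)** $X=S^2$, and $f^N(J_s\setminus J_u)$ lies in a single segment. The tangle is $(J_s,J_u)$, and the *letters* are all its regions.

Every loop on the sphere, simple or not, satisfies (B) for large $N$. Letters are cells, being complementary components of a continuum in the sphere, or of a continuum containing $\partial V$ in the disk $\overline V$.

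Words in this subsection are made of letters. Their excess is unchanged by cyclic permutation, since $f$ conjugates $f^n$ to itself. Only a constant word can be followed by a corner.

**Lemma 2.5.**

**(i)** *If $w$ is a word with $\delta(w)\ne0$, then $\delta(w^j)\neq0$ for all $j\ge1$.*

**(ii)** *For every nonempty word $u$ we have $\sum_v\delta(uv)=0$, where $v$ runs over the words of length $N-1$.*

*Proof.* (i) We claim that for letters $R,R'$, the image of a lift of $R$ under a lift of $f$ meets at most one lift of $R'$. This is trivial in (B).

In (A), let $Q$ be the component of $V\setminus f^{N-1}(J_u)$ containing $R$. Then $f(Q)$ is a simply connected open subset of $Y$. Its frontier lies in $J_s\cup f^N(J_u)$ and so misses $R'$. If $R'$ meets $f(R)$, it follows that $R'\subset f(Q)$. Each sheet over $f(Q)$ then meets just one lift of $R'$, which proves the claim.

A lift contributes to (1) only if $\tilde F_i(\tilde R_i)$ meets $\tilde R_{i+1}$ for every $i$. Deck transformations permute the lifts of a cell freely. So by the claim, at most one normalized lift has this property.

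If $\delta(w)\neq0$, there is such a lift $\alpha$, and $\alpha^j$ is the corresponding lift of $w^j$. Hence $\delta(w^j)=1-\#\operatorname{Fix}(\sigma_\alpha^j)$. By Theorem 2.2(b) this can vanish only when $r=q=1$, and then $\delta(w)=0$.

(ii) We regroup the points and corners that follow the words $uv$ into itineraries for which some $\sigma_i$ is constant in every lift. A constant side map has exactly one fixed side, so these itineraries have excess $0$ by (1), and additivity finishes the proof. The sums are finite. Indeed $p$ is isolated in each $\operatorname{Fix}(f^n)$ by Lemma 3.1, so the fixed points of $f^n$ lying in letters form a compact set.

In (B), use the single itinerary that has the regions of $u$ and whose last step is $f^N$ instead of $f$. That step sends all sides into one segment.

In (A), use the itineraries $u\,Q_1\cdots Q_{N-1}$, with all steps equal to $f$, where $Q_j\subset V$ is a region of the tangle $(J_s,f^j(J_u))$. Consider the step from the last letter $R$ of $u$ to $Q_1$. It carries the union of $\tilde R$ and its sides into one sheet over the simply connected set
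$$f(V\cup J_s^\circ)\subset X\setminus f(J_u).$$
So it carries all sides of $\tilde R$ into one lift of $f(J_s^\circ)$, and hence into one line. ∎

**Theorem 2.6.** *Under Hypothesis 2.4, one of the following holds.*

**(1)** *For every word $w$, the block $B(w)$ has index $\rho(c)$ if $w$ is the constant word of a corner $c$, and index $0$ otherwise.*

**(2)** *Some word $w$ has $\delta(w)\ne0$. If its length is $m$, then:*

- **(a)** *for every multiple $n$ of $m$ with $n\ge2(N+m-2)$, there is a block of nonzero index for $f^n$ consisting of points of least period $n$;*
- **(b)** *for every multiple $n\ge N$ of $m$, the map $f^n$ has at least $2^{\lfloor n/(N-1)\rfloor}-1$ fixed points;*
- **(c)** *there is a compact invariant set $K$ with $h_{\rm top}(f|K)\ge(\log2)/(N-1)$.*

*In setting (A), the orbits in (a) and (b) lie in $V$, and $K\subset\overline V$.*

*Proof.* Alternative (1) says that $\delta$ vanishes on all words. So suppose $\delta(w)\ne0$. Let $n\ge N$ be a multiple of $m$ and put $W=w^{n/m}$. By Lemma 2.5(i), $\delta(W)\ne0$.

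Call $N-1$ consecutive positions a *window*. By Lemma 2.5(ii), a word of length $n$ with nonzero excess can be altered inside any given window to produce a different word with nonzero excess.

(a) Alter $W$ in one window to obtain $W'$. Suppose $W'$ is a power of a word of length $d\le n/2$. The periodic sequences defined by $W'$ and $W$ have periods $d$ and $m$. They agree at
$$n-N+1\ \ge\ n/2+m-1\ \ge\ d+m-1$$
consecutive places. By the theorem of Fine and Wilf [9], agreement at $d+m-\gcd(d,m)$ consecutive places makes them equal, which is false.

So $W'$ is not a proper power, and every point of $B(W')$ has least period $n$. No corner follows $W'$, so this block has index $\delta(W')\neq0$.

(b) Choose $k=\lfloor n/(N-1)\rfloor$ disjoint windows. For each subset of them, successive alterations give a word of nonzero excess that differs from $W$ in exactly those windows. Each of these $2^k$ words is followed by a periodic point, except possibly the constant word of a corner. In (A) there is at most one exception. In (B) there are at most two, and $p$ supplies a further fixed point.

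(c) Give each letter occurring in $w$ its own symbol, and give all other letters one common symbol. Call this finite alphabet $\mathcal A$. Let $Z\subset X\times\mathcal A^{\mathbf Z}$ be the closure of the set of pairs $(x,a)$, where $x$ is periodic, its orbit lies in the letters, and $a$ is its code.

The set $Z$ is compact and invariant under $f\times\text{shift}$. The $2^k$ words in (b) have distinct codes, so the entropy on $Z$ is at least $(\log2)/(N-1)$. Let $K$ be the projection of $Z$ to $X$. A factor map of compact systems with finite fibers preserves entropy (Bowen [2, Theorem 17]). It therefore suffices to show that $Z\to K$ has finite fibers.

Let $(x,a)\in Z$, and write the tangle as $(S,U)$. If $f^i(x)\notin S\cup U$, then $x$ determines $a_i$. Since $f$ fixes both corners, $p$ has an open neighborhood $O$ such that $f^i(x)\in O$ implies $a_i=a_{i+1}$.

If the orbit of $x$ meets $S$, it eventually stays in $O$. Otherwise it eventually stays outside $S\cup U$. The same holds in backward time with $S$ and $U$ exchanged. So $a$ is determined by $x$ together with a finite set of coordinates that depends only on $x$. ∎

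### 2.3 All large periods in a homoclinic cell

**Corollary 2.7.** *Let $V$ be a homoclinic cell with $\rho(V)\neq0$, for instance any homoclinic cell at a saddle. Let $N\ge2$, and assume that the component $R$ of $V\setminus f^N(J_u)$ containing the corner has no fixed point. Then $V$ contains orbits of every least period $n\ge2N-2$, and $f$ has entropy at least $(\log 2)/(N-1)$ on a compact invariant subset of $\overline V$.*

*Proof.* We have $\delta(R)=-\rho(V)\neq0$. Apply Theorem 2.6 with $m=1$. ∎

For an example, take the usual horseshoe on the unit square, with $f(x,y)=(x/3,3y)$ for $y\le1/3$ and $f(x,y)=(1-x/3,3-3y)$ for $y\ge2/3$. The points $p=(0,0)$ and $p'=(0,1)$ determine a homoclinic cell $V$, namely the square with a cap attached along its right edge.

The only fixed point in $V$ is $(3/4,3/4)$. It is separated from $p$ by the vertical arc $x=1/3$, which lies in $f^2(J_u)$. So we may take $N=2$. Exactly $2^n-1$ fixed points of $f^n$ lie in $V$, and the entropy is $\log2$. Thus the bounds of Theorem 2.6 are attained for $N=2$. We do not claim that they are optimal for larger $N$.

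The next result shows that the hypothesis of Corollary 2.7 is commonly met. A homoclinic cell at a saddle is *positive* if its corner is a single quadrant.

**Proposition 2.8.** *Let $V$ be a positive homoclinic cell at a saddle. If neither of $\overline V$ and $f(\overline V)$ contains the other, then Corollary 2.7 applies for some $N$.*

*Proof.* Choose a linearizing chart in which $[0,1]^2\subset\overline V$, with bottom edge in $J_s$ and left edge in $J_u$.

The connected set $V$ meets $f(V)$ but is not contained in it. Hence $V$ meets the frontier of $f(V)$, and so meets $f(J_u)$. A component of $V\cap f(J_u)$ is an open arc with both ends in $J_s\setminus\{p\}$, and at least one end lies in $J_s^\circ$.

Along $J_s^\circ$, the map $f$ preserves the bank on which $V$ lies. So some iterate of a short piece of that arc starts on the bottom edge and enters the open square. Iterating further, we find $a\ge1$ such that $f^a(J_u)$ contains an arc in $(0,1)\times[0,1]$ joining bottom to top. The same argument for $f^{-1}$ gives $b\geq1$ such that $f^{-b}(J_s)$ contains an arc in $[0,1]\times(0,1)$ joining left to right.

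Remove these two arcs from the open square, and let $Q$ be the component at the origin. The set $f^b(Q)$ contains the corner and has no fixed point, and its frontier lies in $J_s\cup f^{a+b}(J_u)$. Hence it contains $R$ when $N=a+b$. ∎

In particular, this applies to every positive cell of an area-preserving map, unless the cell is invariant.

## 3. Retractions and fixed point indices

This section proves Theorem 2.2. We first compute the local contribution of a corner, and then construct retractions onto the lifted regions.

We need a theorem of Brown [3]: *if $0$ is an isolated fixed point of an orientation-preserving plane homeomorphism $h$ and $\operatorname{Ind}(h,0)\ne1$, then for every $j\geq1$ it is an isolated fixed point of $h^j$, with the same index.* By the Schoenflies theorem this applies to germs.

**Lemma 3.1.** *Let $c$ be a corner at $p$ of period $t$. For every $j\ge1$, the point $p$ is an isolated fixed point of $f^{tj}|c$, and its index in the ENR $c$ is $1-\rho(c)$. Consequently $\operatorname{Fix}(f^n)\setminus P$ is closed for every $n\geq 1$.*

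*At a saddle, a corner consisting of one quadrant has weight 1, and a corner consisting of three quadrants has weight 2.*

*Proof.* Identify $c$ with the germ of the upper half-plane in $\mathbf C$, with $S$ on the negative real axis and $U$ on the positive one. Extend $f^t|c$ by reflection to obtain $h=h_c$.

For small real $z\neq0$, the number $h^j(z)-z$ is real and positive. Suppose $0$ is isolated in $\operatorname{Fix}(h^j)$. Then $h^j(z)-z$ makes an integral number $\nu_j$ of turns along a small upper semicircle, and by symmetry $\operatorname{Ind}(h^j,0)=2\nu_j$.

By (T4) this applies to $j=1$, so $\operatorname{Ind}(h,0)$ is even. Brown's theorem now shows that it applies to every $j$, and that $\nu_j=\nu_1=1-\rho(c)$.

The index in $c$ is the index of the plane map
$$z\mapsto h^j\bigl(\operatorname{Re}z+i\max(\operatorname{Im}z,0)\bigr).$$
On the open lower semicircle, the displacement of this map has positive imaginary part and contributes no turns. So the index is $\nu_j$.

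The statement about $\operatorname{Fix}(f^n)$ follows by passing to a multiple of $n$ that fixes all corners.

On a quadrant of a saddle, the map is the product of a contraction and an expansion of $[0,\infty)$. Its index is therefore $1\cdot0=0$. When $p$ has just two corners, counting turns along the two semicircles shows that their indices add up to $\operatorname{Ind}(f^t,p)=-1$. So the other corner has index $-1$. ∎

**Cutting.** Given a tangle, cut $X$ open along $U$; this is possible because arcs in surfaces are tame. The result is a surface $M$ with interior $Y$, together with a proper finite-to-one map $\kappa:M\to X$. This map is the identity on $Y$ and takes $\partial M$ onto $U$.

Give $M$ a complete Riemannian metric. Its universal cover $\tilde M$ is contractible and has interior $\tilde Y$. From now on closures are taken in $\tilde M$. Every point of $\tilde M$ has arbitrarily small open neighborhoods whose intersection with $\tilde Y$ is connected; call these *good*. We record three facts.

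**(C1)** *The maps $\tilde F_i$ extend continuously to $\tilde M_i\to\tilde M_{i+1}$. The closure of each line is a compact arc with its ends in $\partial\tilde M$.*

Indeed, downstairs, the cluster set of $F_i$ at a boundary point is a connected subset of a fiber of $\kappa$, hence a point. The same holds for the cluster set of a segment at one of its ends.

**(C2)** *If $e_k$ are distinct lines with $\operatorname{dist}(z,e_k)\to0$, then the arcs $\overline{e_k}$ shrink to $z$.*

The segments are disjoint subarcs of $S$, so for each $\varepsilon>0$ only finitely many have diameter greater than $\varepsilon$ in $X$. The same holds in $M$, since otherwise a Hausdorff limit would be a nondegenerate continuum in a fiber of $\kappa$. Finally, a compact subset of $\tilde M$ meets only finitely many lifts of each segment.

**(C3)** *Call a point of $\tilde M$ lying over $P$ a* vertex. *A small neighborhood of a vertex meets exactly one line. That line ends at the vertex and divides the neighborhood into two sectors, each projecting homeomorphically to a corner. At most one end of a line is a vertex.*

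This follows from (T2), together with the fact that each arc of $S$ contains only one point of $P$.

**Proposition 3.2.** *Let $D$ be the closure of a lifted region $\tilde R$. Then $\tilde M\setminus D$ is the disjoint union of the sets $G_e=\overline{H_e}\setminus\overline e$, where $e$ runs over the sides of $\tilde R$. There is a retraction $\theta:\tilde M\to D$ such that*
$$\theta(G_e)\subset e\quad\text{for every side } e.$$
*If $R$ is a cell, then $D$ is a compact contractible ENR.*

*Proof.* A good neighborhood that misses $\overline e$ meets only one of the two components of $\tilde Y\setminus e$. So $G_e$ is disjoint from $D$, and from $\overline{H_{e'}}$ for $e'\ne e$.

Suppose $x_k\to z$, where $x_k\in\overline{H_{e_k}}$ and the sides $e_k$ are distinct. For large $k$, a given good neighborhood of $z$ meets both $H_{e_k}$ and $H_{e_{k+1}}$, and hence meets $e_k$. By (C2),
$$\overline{e_k}\ \text{ shrinks to } z,\quad\text{and so } z\in D.\tag{2}$$
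As $\tilde Y$ is dense, it follows that $D$ and the $G_e$ cover $\tilde M$.

For each side, identify $\overline e$ with $[-1,1]$. Tietze's theorem gives a retraction $\tau_e:\overline{H_e}\to\overline e$. Define
$$\theta(x)=\frac{\tau_e(x)}{1+\operatorname{dist}(x,\overline e)}\quad(x\in\overline{H_e}),\qquad \theta(x)=x\quad(x\in D).$$
Then $\theta(G_e)\subset(-1,1)=e$. The map $\theta$ is continuous on $D$ and on each $\overline{H_e}$. By (2) it is continuous everywhere. Thus $D$ is a retract of $\tilde M$, and hence a contractible ENR.

Now let $R$ be a cell, and suppose that points $x_k\in\tilde R$ leave every compact set. After passing to a subsequence, there are distinct deck transformations $\gamma_k$ such that $\gamma_kx_k$ converges to a point $z$. The regions $\gamma_k\tilde R$ are distinct, because $R$ is simply connected.

Let $\ell_k$ be the side of $\gamma_k\tilde R$ that separates it from $\gamma_{k+1}\tilde R$. Good neighborhoods show that $\operatorname{dist}(z,\ell_k)\to0$. A line is a side of only two regions, so along a subsequence the $\ell_k$ are distinct. By (C2) they shrink to $z$.

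For large $k$ in this subsequence, $\overline{\ell_k}$ is therefore a cross-cut in a half-disk about $z$, and one component of $\tilde Y\setminus\ell_k$ is bounded. But each component contains a translate of the unbounded set $\tilde R$. This contradiction shows that $D$ is compact. ∎

The disjoint half-planes $H_e$ have a cyclic order at infinity in the oriented plane $\tilde Y$. This orders the sides of $\tilde R$ cyclically.

**Lemma 3.3.** *If three sides of $\tilde R_i$ have distinct images under $\sigma_i$, then $\sigma_i$ preserves their cyclic order.*

*Proof.* The set $F_i(U_i)$ is obtained by lengthening the arcs of $U_{i+1}$. So the embedding $F_i:Y_i\to Y_{i+1}$ is a homotopy equivalence, and $\tilde F_i$ is an orientation-preserving embedding of $\tilde Y_i$.

Take a tripod with one tip on each of the three sides, lying otherwise in $\tilde R_i$. The image of the tip on $e$ lies on a line contained in $H_{\sigma_i(e)}$. Prolong the image leg along that line, in the direction which projects toward $P$ along $S_{i+1}$.

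The added ray projects into $F_i(S_i)$, because each arc of $F_i(S_i)$ contains a point of $P$. Hence the ray misses $\tilde F_i(\tilde R_i)$. The three rays lie in disjoint half-planes.

We thus obtain a properly embedded infinite tripod whose legs end in the three half-planes $H_{\sigma_i(e)}$. The order of the legs at infinity equals their order at the center, and $\tilde F_i$ has preserved the latter. ∎

### 3.1 Proof of Theorem 2.2(a)

By Lemma 3.1 and (T1), the set $\operatorname{Fix}(f^n)\setminus P$ is closed, invariant, and disjoint from every $S_i\cup U_i$. So $B(\omega)$ is open and closed in it. Since $R_0$ is relatively compact, $B(\omega)$ is a block.

Let $\theta_i:\tilde M_i\to D_i$ be given by Proposition 3.2 for $\tilde R_i$. Put
$$g_i=\theta_{i+1}\circ\tilde F_i|D_i,\qquad g=g_{m-1}\circ\dots\circ g_0:D_0\to D_0.$$
Also write $\tilde F=\tilde F_{m-1}\circ\dots\circ\tilde F_0$ and $\sigma=\sigma_\alpha$. For each side $e$ of $\tilde R_i$,
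$$g_i(e)\subset\sigma_i(e),\qquad g_i(\overline e)\subset\overline{\sigma_i(e)}.\tag{3}$$
Because $D_0$ is a compact contractible ENR, $g$ has total index 1.

**The fixed points of $g$.** Let $g(x_0)=x_0$ and put $x_{i+1}=g_i(x_i)$. If some $x_i$ lies on a side, then by (3) all of them do, and $x_0$ lies on a side fixed by $\sigma$.

If no $x_i$ lies on a side, then Proposition 3.2 gives $x_{i+1}=\tilde F_i(x_i)$ for all $i$. So the $x_i$ lie over periodic points of $f$. By (T1), either all the $x_i$ are vertices, or $x_i\in\tilde R_i$ for all $i$. In the first case, (C3) and (3) show that $x_0$ is an end of exactly one side, and that $\sigma$ fixes this side.

Consequently we have a disjoint union
$$\operatorname{Fix}(g)=\tilde B\ \sqcup\bigsqcup_{\sigma(e)=e}K_e,\qquad K_e=\operatorname{Fix}(g)\cap\overline e,\tag{4}$$
where $\tilde B$ is the lift of $B(\alpha)$ to $\tilde R_0$. Each $K_e$ is nonempty, since $g$ maps the arc $\overline e$ into itself. Near $\tilde B$ we have $g=\tilde F$, and the projection conjugates this map to $f^n$.

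**The index of $K_e$.** Let $\sigma(e)=e$, and put $e_0=e$ and $e_{i+1}=\sigma_i(e_i)$. Call step $i$ *flush* if $\tilde F_i(e_i)\subset e_{i+1}$ and $\tilde F_i$ takes the bank of $e_i$ in $\tilde R_i$ to the bank of $e_{i+1}$ in $\tilde R_{i+1}$. Call $e$ *flush* if every step is.

First suppose that step $i$ is not flush, and let $x_0\in K_e$. We claim that $\tilde F_i$ maps a neighborhood of $x_i$ in $D_i$ into $\overline{H_{e_{i+1}}}$.

- If $x_i\in e_i$, then either $\tilde F_i(e_i)$ lies in the interior of $H_{e_{i+1}}$, or it lies in $e_{i+1}$ and the bank in $\tilde R_i$ goes into $H_{e_{i+1}}$.
- If $x_i$ is a vertex, then so is $\tilde F_i(x_i)=x_{i+1}$. The sector of $D_i$ at $x_i$ goes to one of the two sectors at $x_{i+1}$. As the step is not flush, it goes to the one in $\overline{H_{e_{i+1}}}$.

This proves the claim. By (3), $g$ maps a neighborhood of $K_e$ into $\overline e$. Hence $K_e$ is a block. By commutativity, its index can be computed for $g|\overline e$, and so
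$$\operatorname{Ind}(g,K_e)=1.$$

Now suppose that $e$ is flush. Then $g=\tilde F$ on $\overline e$, so $K_e$ lies over periodic points in $S_0$. By (T1) and (C3), $K_e$ is a single vertex.

The sector of $D_0$ at that vertex is carried through sectors of $D_1,\dots,D_{m-1}$ and back to itself. So it projects to a corner $c\in C(\alpha)$, and near the vertex $g$ is conjugate to $f^n|c$. By Lemma 3.1, $K_e$ is a block and
$$\operatorname{Ind}(g,K_e)=1-\rho(c).$$
Conversely, a corner in $C(\alpha)$ has exactly one lift to $\tilde R_0$, and the line bounding this lift is a flush fixed side. Thus the flush fixed sides correspond bijectively to $C(\alpha)$.

**Conclusion.** All the pieces in (4) are open in the compact set $\operatorname{Fix}(g)$. So there are finitely many fixed sides, and $B(\alpha)$ is a block. Additivity gives
$$1=\operatorname{Ind}(f^n,B(\alpha))+\#\operatorname{Fix}(\sigma)-\sum_{c\in C(\alpha)}\rho(c).\qquad∎$$

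### 3.2 Proof of Theorem 2.2(b)

We first show that $\sigma$ has a periodic side. Sides exist, since $S_0\not\subset U_0$. Suppose the sides $\sigma^j(e)$, $j\geq0$, are all distinct. Choose $x\in e$ and let $L$ be its set of limit points under iteration of $g$. Then $L$ is nonempty and compact, and $g(L)\subset L$.

Each point of $L$ lies over $S_0$ and is a limit of points on distinct lines. By local finiteness and (C3), $L$ contains no point of $\tilde Y_0$ and no vertex. So the successive images of a point of $L$ under the $g_i$ never land on a side, because by (3) they would then remain on sides. Hence $g=\tilde F$ on $L$.

The projection of $L$ is thus a nonempty compact subset of $S_0\setminus P$ that $f^n$ maps into itself. This is impossible, since orbits in $S_0$ converge to $P$.

By Lemma 3.3, $\sigma$ permutes the union of any two periodic orbits while preserving cyclic order. Such a permutation is a rotation, so the two orbits have the same length $q$. Part (a), applied to $\alpha^q$, shows that the number $r$ of periodic orbits is finite.

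Finally, apply part (a) to $\alpha^j$. If $q\nmid j$, then $\sigma^j$ fixes no side. In particular there is no flush side, so $C(\alpha^j)$ is empty and the index is 1.

If $q\mid j$, there are $rq$ fixed sides. Whether such a side is flush depends only on its $\sigma$-orbit, and not on $j$. The $q$ corners belonging to a flush orbit are permuted cyclically by $f^n$, so they have a common weight. Let $s$ be the sum of these weights, one for each flush orbit. The index is then $1-rq+sq$. ∎
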